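\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{Hyp}{Hypothesis}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Ms}{\mathscr{M}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\Rs}{\mathscr{R}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Po}{\mathrm{P}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\lf}{\mathfrak{l}}
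\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}

\title{Periods and Reciprocity without Regularized Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi_1,\pi_2$ be fixed automorphic representations of $\PGL_2$ over a number field, cuspidal or Eisenstein, unramified and tempered at the finite places. We give a short proof of Zacharias's bound for the twisted first moment of $L(\pi\otimes\pi_1\otimes\pi_2,\frac12)$ in the level aspect. It uses the ordinary Plancherel formula, a Hecke operator at one large auxiliary prime and a truncation at height one. It needs no regularized integral and no deformation of $\pi_1,\pi_2$. The subconvex estimate and the reciprocity relation follow.
\end{abstract}

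\maketitle
\tableofcontents

\section{Introduction}

In \cite{Z2}, Zacharias bounded the first moment of $L(\pi\otimes\pi_1\otimes\pi_2,\frac12)$ over representations $\pi$ of level $\qf$, twisted by the Hecke eigenvalue $\lambda_\pi(\lf)$. For cuspidal $\pi_1,\pi_2$ his argument is short. The difficulty lies in the Eisenstein cases, which include the second moment of Rankin--Selberg $L$-functions and the fourth moment of $L(\pi,\frac12)$. We show that these cases can be treated in almost the same way as the cuspidal one.

\subsection{The idea of the proof}
Write $u^h(g)=u(gh)$. Take $\varphi_i\in\pi_i$, a matrix $x$ of level $\qf$, and put $\Phi=\varphi_1\varphi_2^x$. Formally, the moment is the spectral expansion of $\int\Phi\cdot T_\lf\overline\Phi$. Following Michel and Venkatesh \cite{V,MV}, and as in \cite{Z2}, one opens the Hecke operator and regroups:
\begin{equation}\label{regroup}
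(\varphi_1\varphi_2^x)\,(\overline\varphi_1\overline\varphi_2^x)^h=(\varphi_1\overline\varphi_1^h)\,(\varphi_2\overline\varphi_2^h)^x .
\end{equation}
The integral of the right side is a matrix coefficient in $x$, so it is controlled by the spectral gap. But a product of two Eisenstein series is not square integrable. We deal with this differently on the two sides of \eqref{regroup}.
\begin{enumerate}
\item On the left we apply a polynomial $D$ in the Hecke operator at a prime of norm $p\asymp\Nm(\qf\lf)$. The growing terms of $\Phi$ have eigenvalues of size $p^{1/2}$, far larger than those of the generic spectrum. So $D$ can annihilate the former and be almost the identity on the latter.
\item On the right we subtract from each factor the product of the two constant terms, above height one. What remains is square integrable, with essentially bounded norm. The subtraction creates four correction terms. The only divergent one is annihilated by $D$. The other three unfold and are bounded by Euler products.
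\end{enumerate}

\subsection{Statement of results}
Let $\F$ be a number field with adele ring $\A$. We fix two unitary automorphic representations $\pi_1,\pi_2$ of $\PGL_2(\A)$ subject to the assumption of \cite{Z2}.

\begin{Hyp}\label{H1}
Each $\pi_i$ is unramified and tempered at all finite places. It is either cuspidal or equal to $|\cdot|^{it}\boxplus|\cdot|^{-it}$ for some real $t$.
\end{Hyp}

Fix vectors $\varphi_i\in\pi_i$, spherical at the finite places (see \S\ref{SecFourier}). For coprime ideals $\qf,\lf$ of norms $q,\ell$, with $\qf$ squarefree, the twisted moment is
\begin{equation}\label{moment}
\Ms(\qf,\lf)=\int_{\mathrm{c}(\pi)\mid\qf}C\,\lambda_\pi(\lf)\,\frac{L(\pi\otimes\pi_1\otimes\pi_2,\frac12)}{\Lambda^*(\pi,\Ad,1)}\,f(\pi_\infty)\,\Lc(\pi,\qf)\,d\pi .
\end{equation}
Here $\int d\pi$ is the sum over the cuspidal spectrum plus the integral over the continuous spectrum, and $\mathrm c(\pi)$ is the conductor. The constant $C>0$ and the weights $f,\Lc\geqslant0$ come from the triple product formula and are defined in \S\ref{SecTriple}. Let $\vartheta\leqslant\frac7{64}$ be an exponent towards the Ramanujan conjecture over $\F$ \cite{BB}. The main result is \cite[Theorem 1]{Z2}, whose condition $q>\ell$ we shall not need.

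\begin{mainthm}\label{T1}
Under Hypothesis \ref{H1}, for $\qf$ squarefree and $\lf$ coprime to $\qf$,
\[
\Ms(\qf,\lf)\ll_{\F,\varphi_1,\varphi_2,\eps}(q\ell)^\eps\left(\ell^{1/2}q^{1/2+\vartheta}+q\,\ell^{-1/2}\right).
\]
\end{mainthm}

The usual amplification then gives \cite[Theorem 2]{Z2}.

\begin{mainthm}\label{T2}
Assume also that at each $v\mid\infty$ one of $\pi_{1,v},\pi_{2,v}$ is a principal series. If $\pi$ is cuspidal of squarefree conductor $\qf$, then
\[
L(\pi\otimes\pi_1\otimes\pi_2,\tfrac12)\ll_{\F,\pi_1,\pi_2,\pi_\infty,\eps}q^{1-\frac{1-2\vartheta}{6}+\eps}.
\]
\end{mainthm}

The proof of Theorem \ref{T1} does not pass through a reciprocity formula, but the formula can be recovered afterwards. Let $\widetilde\Ms(\lf,\qf)$ be the dual expansion \eqref{dual}, over conductors dividing $\lf$ and twisted by $\lambda_\pi(\qf)$. For $\varphi_1=\varphi_2$ it is again a moment of $L$-functions.

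\begin{mainthm}\label{T3}
Under Hypothesis \ref{H1}, for $\qf,\lf$ squarefree and coprime with $\ell<q$,
\[
\Ms(\qf,\lf)=\left(\frac q\ell\right)^{1/2}\widetilde\Ms(\lf,\qf)+O_{\F,\varphi_1,\varphi_2,\eps}\left(q^{1+\eps}\ell^{-1/2}\right).
\]
\end{mainthm}

This contains the Eisenstein case of \cite[Theorem 3]{Z2}. For $\pi_1=\pi_2$ cuspidal, \cite{Z2} also evaluates the last term and deduces a non-vanishing result. That part involves no regularization, and we do not repeat it.

\begin{remark}
We compare with the other proofs known to us.
\begin{enumerate}
\item The proof in \cite{Z2} rests on the regularized Plancherel formula of \cite{Zag,MV}. That formula does not apply to the forms at hand, so they are deformed, and the deformation is removed by Cauchy's formula. A regularized norm is bounded by induction, and the degenerate terms require the computation of a ramified local zeta integral. Lemmas \ref{L2}, \ref{diag}, \ref{bigcell} and \ref{LD} replace all of this.
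\item Miao \cite{Miao} treats general levels for cuspidal $\pi_1,\pi_2$. For two cusp forms our correction terms vanish and the argument is essentially the known one.
\item Humphries and Yang \cite{HY} and Yang \cite{Y} prove far more general reciprocity formulae for the Rankin--Selberg moment and the fourth moment, by a different regularization. In \cite{Y} an identity is continued meromorphically in four variables and has six correction terms.
\item Over $\mathbb Q$, Blomer and Khan \cite{BK} had obtained these exponents for the fourth moment from the Kuznetsov and $\mathrm{GL}_3$ Voronoi formulae.
\end{enumerate}
\end{remark}

\begin{remark}
Neither of our two devices is new. Michel and Venkatesh \cite[\S5.2.3]{MV} already choose their amplifier so that it makes a product of Eisenstein series decay rapidly, although they then deform and regularize to treat the regrouped period. Similar operators appear in \cite{I1,LV}. Removing constant terms above a given height is the truncation of Maass, Selberg and Arthur, and the divisor sum in Lemma \ref{diag} is the familiar diagonal term of a twisted moment, as in \cite{DFI}. Our contribution is to combine the two devices so that nothing is left to regularize, and to take the auxiliary prime so large that it hardly changes the moment.
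\end{remark}

\section{Automorphic Preliminaries}

The material of this section is standard; see \cite{Bump,GJ,MV}.

\subsection{Notations and conventions}
Let $\Oc$ be the ring of integers of $\F$, $\mathfrak D$ its different, $\Nm$ the norm and $\tau$ the divisor function on ideals. The letters $q,\ell,m,p$ denote the norms of $\qf,\lf,\mf,\pf$. Let $\psi$ be the standard character of $\F\backslash\A$. At a finite place $v$, $\varpi_v$ is a uniformizer and $q_v$ is the size of the residue field.

Let $G=\PGL_2$, with Borel subgroup $B=AN$ and standard maximal compact subgroup $K=K_\infty K_f$ of $G(\A)$. Put
\[
n(z)=\begin{pmatrix}1&z\\&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y&\\&1\end{pmatrix},\qquad w=\begin{pmatrix}&1\\-1&\end{pmatrix}.
\]
The groups $K_v$, $\Oc_v^\times$ and $\F\backslash\A$ have volume one. The Haar measure is $|y|^{-1}dz\,d^\times y\,dk$ in the coordinates $n(z)a(y)k$, hence $d^\times y\,dz\,dk$ in the coordinates $a(y)n(z)k$. We set
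\[
X=G(\F)\backslash G(\A),\qquad Y=B(\F)\backslash G(\A),\qquad [u,u']=\int_Xuu' .
\]
Note that this pairing is bilinear. For a function $u$ on $Y$, let $\Po u(g)=\sum_{\gamma\in B(\F)\backslash G(\F)}u(\gamma g)$, so that $\int_X\Po u=\int_Yu$. Implied constants may depend on $\F$, on the fixed automorphic forms and on the small number $\eps>0$, which may change from line to line.

\subsection{Hecke operators}
We say that $h\in G(\A_f)$ has \emph{level} $\nf$ if $h_v\in K_va(\varpi_v^{v(\nf)})K_v$ for all finite $v$, and we then put $\|h\|=\Nm\nf$. The inverse $h^{-1}$ has the same level. The number of cosets $hK_f$ of level $\nf$ is $\nu(\nf)=\Nm\nf\prod_{v\mid\nf}(1+q_v^{-1})$. On functions that are right $K_v$-invariant for $v\mid\mf$, define
\[
T_\mf u=m^{-1/2}\sum_{h\in\Hc(\mf)}u^h,\qquad \Hc(\mf)=\left\{\begin{pmatrix}\alpha&b\\&\delta\end{pmatrix}:\ \af\df=\mf,\ b\bmod\alpha\right\}.
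\]
These matrices are taken in $\prod_{v\mid\mf}G(\F_v)$, and $\alpha,\delta$ are fixed generators of $\af,\df$ in $\prod_{v\mid\mf}\Oc_v$. They represent distinct cosets, of levels dividing $\mf$. Hence
\begin{equation}\label{count}
|\Hc(\mf)|\ll m^{1+\eps},\qquad\sum_{h\in\Hc(\mf)}\|h\|^{-1}\ll m^\eps .
\end{equation}
The $T_\mf$ commute and are symmetric for $[\cdot,\cdot]$. Their eigenvalues on the cuspidal and continuous spectrum are real and satisfy $|\lambda_\pi(\mf)|\leqslant\tau(\mf)m^\vartheta$. If $h$ has level $\pf^n$ with $n\geqslant1$, the average of $u^{kh}$ over $k\in K_\pf$ is $\nu(\pf^n)^{-1}(p^{n/2}T_{\pf^n}-p^{n/2-1}T_{\pf^{n-2}})u$, where $T_{\pf^{-1}}=0$. So the spherical function of $\pi$ satisfies
\begin{equation}\label{sph}
\omega_\pi(h)\ll\|h\|^{-1/2+\vartheta+\eps},
\end{equation}
and $\vartheta$ can be omitted if $\pi$ is tempered at the finite places. Finally, if $u$ is left $N(\A)$-invariant, then
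\begin{equation}\label{TN}
T_\pf u(a(y)k)=p^{1/2}u(a(y\varpi_\pf)k)+p^{-1/2}u(a(y/\varpi_\pf)k).
\end{equation}

\subsection{Heights}
Let $H(n(z)a(y)k)=|y|$. This function on $Y$ is a product of local factors. By \eqref{TN} it has the same Hecke eigenvalues as the constant function. We have
\begin{equation}\label{height}
\|h\|^{-1}\leqslant\frac{H(gh)}{H(g)}\leqslant\|h\|,\qquad\int_{K_f}H(gkh)\,dk=H(g),
\end{equation}
and therefore
\begin{equation}\label{height2}
\int_{K_f}H(gkh)^{1+\eps}dk\leqslant\|h\|^\eps H(g)^{1+\eps}.
\end{equation}
Put $\kappa(g)=(H(g)H(wg))^{1/2}$. Then
\begin{equation}\label{kappa}
\kappa(a(y)n(z)k)=\prod_v\kappa_v(z_v),\qquad\kappa_v(z)\leqslant\max(1,|z|_v)^{-1},
\end{equation}
with equality at the finite places. In particular $\kappa\leqslant1$. By the Bruhat decomposition, for each $g$ there is thus at most one $\gamma\in B(\F)\backslash G(\F)$ with $H(\gamma g)>1$. The function $\hgt(g)=\max(1,\max_\gamma H(\gamma g))$ is proper on $X$, and $\hgt^{1-\eps}$ is integrable.

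\subsection{Fourier expansions}\label{SecFourier}
By an \emph{admissible form} we mean a non-zero smooth $K_f$-invariant pure tensor $\phi$ in a representation satisfying Hypothesis \ref{H1}. In the Eisenstein case we take, as in \cite{Z2}, the value at $s=it$ of the Eisenstein series attached to
\[
|\det g|^{1/2+s}\int_{\A^\times}\Psi((0,z)g)|z|^{1+2s}d^\times z,
\]
where $\Psi=\otimes\Psi_v$ is a Schwartz function with $\Psi_v=\mathbf 1_{\Oc_v^2}$ for $v<\infty$. In the cuspidal case we put $t=0$. The complex conjugate of an admissible form is admissible, and $\varphi_1,\varphi_2$ are arbitrary admissible forms in $\pi_1,\pi_2$.

On $Y$ we write
\[
\phi=e+\phi^*,\qquad\phi^*(g)=\sum_{\xi\in\F^\times}W(a(\xi)g),\qquad e^+=e\cdot\mathbf 1_{H>1},
\]
where $e$ is the constant term and $W$ is the Whittaker function. We also put $W^-(g)=W(a(-1)g)$. The function $\phi^*$ decays rapidly as $H\to\infty$. For fixed $g$, $e(a(y)g)$ is a linear combination of $|y|^{1/2\pm it}$, or of $|y|^{1/2}$ and $|y|^{1/2}\log|y|$ if $t=0$, and
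\begin{equation}\label{const}
e\ll H^{1/2}(1+|\log H|).
\end{equation}
For $y\in\A^\times$ let $\nf_y$ be the fractional ideal $y\mathfrak D$. The Archimedean Whittaker functions are bounded and decay rapidly at infinity. By the formula for the spherical Whittaker function and temperedness,
\begin{equation}\label{whit}
W(a(y)k)\ll\Wc(y):=\mathbf 1_{\nf_y\subset\Oc}\,\frac{\tau(\nf_y)}{(\Nm\nf_y)^{1/2}}\prod_{v\mid\infty}(1+|y_v|_v)^{-1}.
\end{equation}
Since $|y|\asymp|y_\infty|/\Nm\nf_y$, we have for every integral ideal $\df$
\begin{equation}\label{RS}
\int_{\df\mid\nf_y}\Wc(y)^2|y|^\eps d^\times y\ll\sum_{\nf\subset\df}\frac{\tau(\nf)^2}{(\Nm\nf)^{1+\eps}}\ll\frac1{\Nm\df}.
\end{equation}

\subsection{Plancherel formula}
We identify a Hecke character $\chi$ satisfying $\chi^2=1$ with the function $\chi\circ\det$ on $X$. For smooth rapidly decaying $u,u'$ on $X$,
\begin{equation}\label{planch}
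[u,u']=\frac1{\mathrm{vol}(X)}\sum_{\chi^2=1}[u,\chi][u',\chi]+\int\sum_{\eta\in\Bs(\pi)}[u,\eta][u',\overline\eta]\,d\pi ,
\end{equation}
where $\Bs(\pi)$ is an orthonormal basis of $\pi$. Let $x$ have level $\qf$, with $x_v=1$ for $v\nmid\qf$. If $u,u'\in L^2(X)$ are $K_v$-invariant for $v\mid\qf$, the spectral decomposition of $L^2(X)$ and \eqref{sph} give
\begin{equation}\label{mixing}
[u,u'^{\,x}]\ll\sum_{\chi^2=1}\big|[u,\chi][u',\chi]\big|+q^{-1/2+\vartheta+\eps}\|u\|_2\|u'\|_2 .
\end{equation}

\subsection{Integral representation of the triple product}\label{SecTriple}
Let $\Phi=\phi_1\phi_2^x$ with $\phi_1,\phi_2$ admissible. If $\eta$ is a cusp form, $[\Phi,\eta]$ converges. If $\eta$ is a member of a family of Eisenstein series $E(f_s)$, then $[\Phi,\eta]$ denotes the Rankin--Selberg integral
\begin{equation}\label{zeta}
\int_{N(\A)\backslash G(\A)}W_1^-W_2^xf_s ,
\end{equation}
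continued from large $\Re s$ like the $L$-function that it represents.

For unit vectors $u_0,u_1,u_2$ in $\pi_{0,v}:=\pi_v$, $\pi_{1,v}$, $\pi_{2,v}$, put
\[
I_v(u_0,u_1,u_2)=\frac{\prod_{i=0}^2L(\pi_{i,v},\Ad,1)}{\zeta_{\F_v}(2)^2L(\pi_v\otimes\pi_{1,v}\otimes\pi_{2,v},\frac12)}\int_{G(\F_v)}\prod_{i=0}^2\langle gu_i,u_i\rangle\,dg .
\]
At a finite place we give $K_v$ volume one, so that $I_v=1$ on spherical vectors. Scale the local components $\varphi_{i,v}$ to have norm one. The triple product formula states that for a pure tensor $\eta\in\pi$ of norm one, with $\pi$ cuspidal or non-singular Eisenstein,
\begin{equation}\label{ichino}
\big|[\varphi_1\varphi_2^x,\eta]\big|^2=C\,\frac{\Lambda(\pi\otimes\pi_1\otimes\pi_2,\frac12)}{\Lambda^*(\pi,\Ad,1)}\prod_vI_v(\eta_v,\varphi_{1,v},x_v\varphi_{2,v}).
\end{equation}
Here $\Lambda$ is the completed $L$-function and $\Lambda^*$ its leading Laurent coefficient. The constant $C>0$ depends only on $\F,\varphi_1,\varphi_2$ and on whether $\pi$ is cuspidal. For three cusp forms this is Ichino's theorem \cite{I2}. Otherwise it is the Rankin--Selberg method; see \cite[\S3.4 and \S4.4]{MV}.

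For squarefree $\qf$, take $x_v=\mathrm{diag}(1,\varpi_v)$ at $v\mid\qf$. The weights in \eqref{moment} are
\begin{align*}
f(\pi_\infty)&=\prod_{v\mid\infty}L(\pi_v\otimes\pi_{1,v}\otimes\pi_{2,v},\tfrac12)\sum_{\eta_v}I_v(\eta_v,\varphi_{1,v},\varphi_{2,v}),\\
\Lc(\pi,\qf)&=\prod_{v\mid\qf}(q_v+1)\sum_{\eta_v}I_v(\eta_v,\varphi_{1,v},x_v\varphi_{2,v}).
\end{align*}
The first sum is over an orthonormal basis of $\pi_v$, and the second over one of its $K_0(\varpi_v)$-fixed subspace. Let $\Bs(\pi,x)$ be an orthonormal basis of the vectors of $\pi$ fixed by $K_f\cap xK_fx^{-1}$, which for this $x$ is $K_0(\qf)$. Summing \eqref{ichino} gives
\begin{equation}\label{link}
\Ms(\qf,\lf)=\nu(\qf)\int\lambda_\pi(\lf)\sum_{\eta\in\Bs(\pi,x)}\big|[\varphi_1\varphi_2^x,\eta]\big|^2d\pi .
\end{equation}

\section{Estimates for Truncated Periods}

Fix four admissible forms $\phi_1,\dots,\phi_4$, and index $e,W,t$ and the spherical function $\omega$ accordingly. Let $\qf$ be any integral ideal, and let $x$ have level $\qf$, with $x_v=1$ for $v\nmid\qf$. Put
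\[
\Phi=\phi_1\phi_2^x,\qquad\Phi'=\phi_3\phi_4^x .
\]
In this section $\mf$ is always coprime to $\qf$, so that $x$ commutes with $\Hc(\mf)$.

\begin{proposition}\label{key}
Let $T=\sum_\mf c_\mf T_\mf$ be a finite linear combination such that $T(e_3e_4^x)=0$. Then
\[
[\Phi,T\Phi']\ll\sum_\mf|c_\mf|\,(qm)^\eps\left(m^{1/2}q^{-1/2+\vartheta}+m^{-1/2}\right).
\]
\end{proposition}

\subsection{Decomposition of the period}
For $h\in G(\A_f)$ define the truncated products
\[
U_h=\phi_1\phi_3^h-\Po(e_1^+e_3^h),\qquad V_h=\phi_2\phi_4^h-\Po(e_2^+e_4^h).
\]
Write $\widetilde u(g)=u(wg)$ and set
\begin{align*}
J_0(\mf)&=m^{-1/2}\sum_{h\in\Hc(\mf)}[U_h,V_h^x],&
J_1(\mf)&=\int_Y\phi_1\,(e_2^+)^x\,T_\mf(\phi_3^*e_4^x),\\
J_2(\mf)&=\int_Ye_1^+\,\phi_2^x\,T_\mf\big(e_3(\phi_4^*)^x\big),&
J_3(\mf)&=\int_{A(\F)\backslash G(\A)}\widetilde{e_1^+}\,(e_2^+)^x\,T_\mf(\widetilde{e_3}\,e_4^x).
\end{align*}
We shall see that all four converge absolutely. We claim that
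\begin{equation}\label{decomp}
[\Phi,T\Phi']=\sum_\mf c_\mf\big(J_0(\mf)+J_1(\mf)+J_2(\mf)-J_3(\mf)\big).
\end{equation}

Let $h\in\Hc(\mf)$, $u=e_1^+e_3^h$ and $u'=(e_2^+e_4^h)^x$. The ordered pairs of distinct elements of $B(\F)\backslash G(\F)$ are the $(w\gamma,\gamma)$ with $\gamma\in A(\F)\backslash G(\F)$. Multiplying out $U_hV_h^x$ therefore gives the pointwise identity
\[
\Phi\,\Phi'^{\,h}=U_hV_h^x+\Po(\phi_1\phi_3^h\,u')+\Po\big(u\,(\phi_2\phi_4^h)^x\big)-\Po(uu')-\sum_{\gamma\in A(\F)\backslash G(\F)}(\widetilde uu')(\gamma\,\cdot).
\]
Sum it over $\mf$ and $h$ with the weights $c_\mf m^{-1/2}$. The second, third and fourth terms on the right then contain the factors $T(\phi_3e_4^x)$, $T(e_3\phi_4^x)$ and $T(e_3e_4^x)$. As the last of these is zero, the fourth term disappears, and $\phi_3,\phi_4$ may be replaced by $\phi_3^*,\phi_4^*$ in the second and third terms respectively. We now integrate over $X$ and unfold, which gives \eqref{decomp}.

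Proposition \ref{key} follows from \eqref{decomp} and the next three lemmas.

\subsection{An $L^2$-norm}
\begin{lemma}\label{L2}
We have $J_0(\mf)\ll(qm)^\eps(m^{1/2}q^{-1/2+\vartheta}+m^{-1/2})$.
\end{lemma}

\begin{proof}
We first show that $\|U_h\|_2\ll\|h\|^\eps$. Write
\[
U_h=(\phi_1-\Po e_1^+)\,\phi_3^h+\Po\big(e_1^+(\phi_3^*)^h\big).
\]
The function $\phi_1-\Po e_1^+$ is bounded and decays rapidly, so it is $\ll\hgt(g)^{-\eps}\leqslant\|h\|^\eps\hgt(gh)^{-\eps}$. Also $|\phi_3|^2\ll\hgt^{1+\eps}$. The square of the first term is thus $\ll\|h\|^{2\eps}\hgt(gh)^{1-\eps}$, and its integral is $\ll\|h\|^{2\eps}$.

The sum defining the second term has at most one non-zero summand. By \eqref{const} its squared norm is
\[
\int_Y|e_1^+|^2|(\phi_3^*)^h|^2\ll\int_YH(gh^{-1})^{1+\eps}|\phi_3^*(g)|^2dg\leqslant\|h\|^\eps\int_YH^{1+\eps}|\phi_3^*|^2,
\]
where we averaged over $K_f$ and used \eqref{height2}. By Parseval's identity on $\F\backslash\A$, the last integral is $\ll\int_{\A^\times}\Wc(y)^2|y|^\eps d^\times y$, which is finite by \eqref{RS}.

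Next we bound $[U_h,\chi]$. Since $U_h$ is invariant under a conjugate of some $K_0(\nf)$, this vanishes unless $\chi$ is unramified at all finite places. There are finitely many such $\chi$ with $\chi^2=1$. We have $U_h(gk)=U_{kh}(g)$ for $k\in K_f$, so the $K_f$-average of $U_h$ is $\omega_3(h)U_1$. By temperedness,
\[
[U_h,\chi]=\omega_3(h)[U_1,\chi]\ll\|h\|^{-1/2+\eps}.
\]
The same bounds hold for $V_h$. So \eqref{mixing} gives $[U_h,V_h^x]\ll(qm)^\eps(\|h\|^{-1}+q^{-1/2+\vartheta})$ for $h\in\Hc(\mf)$, and we conclude by \eqref{count}.
\end{proof}

\subsection{A diagonal term}
\begin{lemma}\label{diag}
We have $J_1(\mf),J_2(\mf)\ll(qm)^\eps m^{-1/2}$.
\end{lemma}

\begin{proof}
The substitution $g\mapsto gx^{-1}$ turns $J_2$ into an integral of the same shape as $J_1$, so we treat $J_1$. Its integrand is supported on $H>1/q$ and decays rapidly, hence is integrable. Since $\phi_3^*$ has no constant term, Parseval's identity on $\F\backslash\A$ and unfolding give
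\[
J_1(\mf)=\int_K\int_{\A^\times}\big(W_1^-\,(e_2^+)^x\,T_\mf(W_3e_4^x)\big)(a(y)k)\,\frac{d^\times y}{|y|}\,dk .
\]
Let $g=a(y)k$. We may suppose that $\nf_y$ is integral, that $H(gx)>1$, and, by invariance, that $k_v=1$ for $v\mid\mf$. Then $g\left(\begin{smallmatrix}\alpha&b\\&\delta\end{smallmatrix}\right)=n(yb/\delta)a(y\alpha/\delta)k$, so
\[
T_\mf(W_3e_4^x)(g)=m^{-1/2}\sum_{\af\df=\mf}(W_3e_4^x)\big(a(y\alpha/\delta)k\big)\sum_{b\bmod\alpha}\psi(yb/\delta).
\]
If the value of $W_3$ is non-zero, $b\mapsto\psi(yb/\delta)$ is a character modulo $\alpha$. The inner sum is then $\Nm\af$ if $\df\mid\nf_y$, and zero otherwise. When $\df\mid\nf_y$, \eqref{whit} and \eqref{const} give
\[
W_3(a(y\alpha/\delta)k)\ll m^\eps\Big(\frac{\Nm\df}{\Nm\af}\Big)^{1/2}\Wc(y),\qquad e_4^x(a(y\alpha/\delta)k)\ll m^\eps\Big(\frac{\Nm\df}{\Nm\af}\Big)^{1/2}H(gx)^{1/2+\eps}.
\]
The integrand of $J_1$ is therefore
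\[
\ll m^{-1/2+\eps}\,\Wc(y)^2H(gx)^{1+\eps}\sum_{\df\mid\mf,\ \df\mid\nf_y}\Nm\df .
\]
Integrating over $k$ by \eqref{height2} replaces $H(gx)^{1+\eps}$ by $q^\eps|y|^{1+\eps}$. By \eqref{RS}, each $\df\mid\mf$ then contributes $O((qm)^\eps m^{-1/2})$.
\end{proof}

\subsection{The big Bruhat cell}
\begin{lemma}\label{bigcell}
We have $J_3(\mf)\ll(qm)^\eps m^{-1/2}$.
\end{lemma}

\begin{proof}
No cancellation is needed here. On the support of the integrand, $H(wg)>1$ and $H(gx)>1$. With \eqref{height} and $\kappa\leqslant1$ this forces
\[
q^{-1}<H(g)<1,\qquad H(wg)<q,\qquad H(gx)<q,\qquad\kappa(g)>q^{-1/2}.
\]
So all the logarithms coming from \eqref{const} are $O((qm)^\eps)$. As $h\in\Hc(\mf)$ and $x$ are supported at different places, $H(ghx)/H(gh)=H(gx)/H(g)$. Inserting the factor $(q^{1/2}\kappa)^\eps\geqslant1$, we bound the integrand by
\[
(qm)^\eps\,\frac{H(gx)}{H(g)}\,\kappa(g)^{1+\eps}\,T_\mf\kappa(g)\,\mathbf 1_{1/q<H(g)<1}.
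\]
Write $g=a(y)n(z)k$. The ratio $H(gx)/H(g)$ has average one over $k$, and the integral over $y\in\F^\times\backslash\A^\times$ gives $O(\log q)$. Thus
\[
J_3(\mf)\ll(qm)^\eps\int_\A\kappa(n(z))^{1+\eps}\,T_\mf\kappa(n(z))\,dz .
\]
For $v<\infty$, $z\in\F_v$ and non-zero $\alpha\in\Oc_v$ we have
\[
\sum_{b\in\Oc_v/\alpha}\kappa_v\Big(\frac{z+b}\alpha\Big)\leqslant1+v(\alpha).
\]
Indeed, if $z\notin\Oc_v$, each term is at most $|\alpha|_v$. If $z\in\Oc_v$, the terms take the values $q_v^{-j}$ with $0\leqslant j\leqslant v(\alpha)$, each at most $q_v^j$ times. Since $n(z)\left(\begin{smallmatrix}\alpha&b\\&\delta\end{smallmatrix}\right)=a(\alpha/\delta)\,n((\delta z+b)/\alpha)$, it follows that
\[
T_\mf\kappa(n(z))\leqslant m^{-1/2}\tau(\mf)^2\prod_{v\nmid\mf}\kappa_v(z_v).
\]
For $s>1$ the integral $\int_{\F_v}\kappa_v^s$ is finite, and for $v<\infty$ it is at most $\mathrm{vol}(\Oc_v)(1-q_v^{1-s})^{-1}$. Hence
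\[
\prod_{v\mid\mf}\int_{\F_v}\kappa_v^{1+\eps}\ \prod_{v\nmid\mf}\int_{\F_v}\kappa_v^{2+\eps}\ll\zeta_\F(1+\eps)\prod_{v\mid\mf}(1-q_v^{-\eps})^{-1}\ll m^\eps .\qedhere
\]
\end{proof}

\section{The Spectral Side}

We keep the notation of the previous section.

\subsection{An auxiliary prime}
Let $R=\{\pm t_i\pm t_j:1\leqslant i,j\leqslant4\}$. This set contains $0$. For a prime $\pf\nmid\qf$ define
\[
D=\prod_{r\in R}\big(1-\beta_r^{-2}T_\pf^2\big)^4,\qquad\beta_r=p^{1/2+ir}+p^{-1/2-ir}.
\]
For a combination $T$ of Hecke operators, $T(\pi)$ denotes its eigenvalue on $\pi$.

\begin{lemma}\label{LD}
The operator $D$ has the following properties.
\begin{enumerate}
\item[(a)] $D^2=1+\sum_{0\leqslant j\leqslant16|R|}c_jT_{\pf^j}$ with $c_0\ll p^{-1}$ and $c_j\ll p^{-j/2}$. On the cuspidal and continuous spectrum unramified at $\pf$, $D(\pi)=1+O(p^{-1/2})$.
\item[(b)] $D(e_1e_2^x)=0$. The function $D\Phi$ decays rapidly, and $[D\Phi,\chi]=0$ whenever $\chi^2=1$.
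\item[(c)] $\int_XD\Phi\cdot\eta=D(\pi)[\Phi,\eta]$ for $\eta\in\Bs(\pi,x)$.
\end{enumerate}
The same holds for $e_3e_4^x$ and $\Phi'$.
\end{lemma}

\begin{proof}
(a) As $|\beta_r|\geqslant p^{1/2}/2$, both $D$ and $D^2$ are polynomials in $T_\pf^2/p$ with bounded coefficients and constant term $1$. Now use the Hecke relations and $|\lambda_\pi(\pf)|\leqslant2p^\vartheta$.

(b) As a function of $y$, $(e_1e_2^x)(a(y)k)$ is a combination of $|y|^{1+ir}(\log|y|)^j$ with $r\in R$ and $j\leqslant2$. By \eqref{TN}, $T_\pf-\beta_r$ annihilates $|y|^{1+ir}$ and lowers the power of the logarithm. Write $D=(1-\beta_0^{-2}T_\pf^2)D_1$. Then $D_1$ already annihilates $e_1e_2^x$, so $D_1\Phi=D_1(\Phi-e_1e_2^x)$ decays rapidly. The remaining factor annihilates every $\chi$ unramified at $\pf$, because $T_\pf\chi=\pm\beta_0\chi$. The other $\chi$ are orthogonal to all $K_\pf$-invariant functions.

(c) For a cusp form this is the symmetry of $T_\pf$. By (b), the constant term of $D\Phi$ is $\sum_{\xi\in\F^\times}D(W_1^-W_2^x)(a(\xi)g)$. For large $\Re s$, unfolding gives
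\[
\int_XD\Phi\cdot E(f_s)=\int_{N(\A)\backslash G(\A)}D(W_1^-W_2^x)\,f_s=\int_{N(\A)\backslash G(\A)}W_1^-W_2^x\,Df_s .
\]
This is \eqref{zeta} times the eigenvalue of $D$ on $f_s$, and the identity continues to the unitary axis.
\end{proof}

\subsection{Expansion in the $\qf$-aspect}
For a combination $T$ of Hecke operators coprime to $\qf$, put
\[
\Gs_x(T)=\int T(\pi)\rho_x(\pi)\,d\pi,\qquad\rho_x(\pi)=\sum_{\eta\in\Bs(\pi,x)}[\Phi,\eta][\Phi',\overline\eta].
\]
These depend on $x$ only through its level. Let $\pf\nmid\qf\lf$. By Lemma \ref{LD}(b) and (c), the Plancherel formula \eqref{planch} gives
\begin{equation}\label{exact}
\Gs_x(D^2T_\lf)=[D\Phi,T_\lf D\Phi']=[\Phi,D^2T_\lf\Phi'],
\end{equation}
and all three expressions converge absolutely.

\begin{proposition}\label{main}
For any coprime ideals $\qf,\lf$ and $x$ of level $\qf$,
\[
\int|\rho_x(\pi)|\,d\pi\ll q^\eps,\qquad\Gs_x(T_\lf)\ll(q\ell)^\eps\left(\ell^{1/2}q^{-1/2+\vartheta}+\ell^{-1/2}\right).
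\]
\end{proposition}

\begin{proof}
Choose $\pf$ with $C_0q\ell\leqslant p\ll q\ell$, where the constant $C_0>1$ is so large that $|D(\pi)^2-1|\leqslant\frac12$. By Lemma \ref{LD}(b), Proposition \ref{key} applies to $D^2T_\lf=T_\lf+\sum_jc_jT_{\lf\pf^j}$. Since $c_j\ll p^{-j/2}$, \eqref{exact} gives
\begin{equation}\label{withD}
\Gs_x(D^2T_\lf)\ll(q\ell)^\eps\left(\ell^{1/2}q^{-1/2+\vartheta}+\ell^{-1/2}\right).
\end{equation}
Apply this first with $\lf=\Oc$ and $(\phi_3,\phi_4)=(\overline\phi_1,\overline\phi_2)$. Then $\rho_x\geqslant0$, and we get $\int\sum_\eta|[\Phi,\eta]|^2d\pi\ll q^\eps$. The same holds for $\Phi'$, so the first bound follows in general by Cauchy--Schwarz. With Lemma \ref{LD}(a) it implies, for any $\pf\nmid\qf\lf$,
\begin{equation}\label{removeD}
\Gs_x(D^2T_\lf)-\Gs_x(T_\lf)\ll(q\ell)^\eps\ell^\vartheta p^{-1/2}.
\end{equation}
As $p\geqslant q\ell$, the second bound follows from \eqref{withD} and \eqref{removeD}.
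\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Take $(\phi_1,\phi_2,\phi_3,\phi_4)=(\varphi_1,\varphi_2,\overline\varphi_1,\overline\varphi_2)$. By \eqref{link}, $\Ms(\qf,\lf)=\nu(\qf)\Gs_x(T_\lf)$, and $\nu(\qf)\ll q^{1+\eps}$. The theorem follows from Proposition \ref{main}. \qed

\begin{remark}
The normalization of $C$ is immaterial, because the continuous part of \eqref{moment} is by itself $O((q\ell)^\eps)$. Indeed, an Eisenstein $\pi$ of squarefree conductor is unramified and tempered. For $v\mid\qf$, its $K_0(\varpi_v)$-fixed space is spanned by the spherical unit vector $\eta_v$ and by $x_v\eta_v$, whose inner product has modulus at most $2\sqrt2/3$. Averaging over $K_v$ shows that $I_v(\cdot,\varphi_{1,v},x_v\varphi_{2,v})$ takes the values $\omega_2(x_v)^2$ and $\omega_1(x_v)^2$ on these vectors. Both are $O(1/q_v)$. Hence $\Lc(\pi,\qf)\ll q^\eps$, and the continuous part is $\ll(q\ell)^\eps\Ms(\Oc,\Oc)$.
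\end{remark}

\subsection{The symmetric relation and proof of Theorem \ref{T3}}
Keep the same four forms, and let $\widetilde\Gs$ be defined as $\Gs$ with $\phi_2$ and $\phi_3$ exchanged. For $h$ of level $\lf$, the dual moment is
\begin{equation}\label{dual}
\widetilde\Ms(\lf,\qf)=\nu(\lf)\widetilde\Gs_h(T_\qf)=\nu(\lf)\int\lambda_\pi(\qf)\sum_{\eta\in\Bs(\pi,h)}[\varphi_1\overline\varphi_1^h,\eta][\varphi_2\overline\varphi_2^h,\overline\eta]\,d\pi .
\end{equation}
The Atkin--Lehner involution takes $\varphi_1\overline\varphi_1^h$ to its complex conjugate. So if $\varphi_1=\varphi_2$ and the $\eta$ are eigenvectors of this involution, the summands are $\pm|[\varphi_1\overline\varphi_1^h,\eta]|^2$, and \eqref{ichino} expresses them by central values.

Choose distinct primes $\pf,\pf'$ with $q^3<p,p'\ll q^3$, and let $D,D'$ be the corresponding operators. Write the operators $S=D'^2T_\qf$ and $T=D^2T_\lf$ as finite sums over cosets, $Su=\sum_xS(x)u^x$ and $Tu=\sum_hT(h)u^h$. By \eqref{exact}, applied once to each grouping,
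\[
\Rs:=\sum_xS(x)\Gs_x(T)=\int_X\sum_{x,h}S(x)T(h)\,\phi_1\phi_2^x\phi_3^h\phi_4^{xh}=\sum_hT(h)\widetilde\Gs_h(S).
\]
All levels here have norm $q^{O(1)}$, and $\sum_x|S(x)|\ll q^{1/2+\eps}$ by Lemma \ref{LD}(a). By \eqref{removeD}, replacing $T$ by $T_\lf$ in the first sum costs $O(q^{1/2+\eps}\ell^{-1/2})$.

Now consider the $x$ occurring in $S-T_\qf=\sum_jc_j'T_{\qf\pf'^j}$. Those of level coprime to $\pf'$ have total weight $O(q^{1/2+\eps}/p')$, and for them $\Gs_x(T_\lf)\ll q^\eps\ell^\vartheta$. The others satisfy $\|x\|>q^3$, so $\Gs_x(T_\lf)\ll q^\eps\ell^{-1/2}$ by Proposition \ref{main}. Since $T_\qf$ gives weight $q^{-1/2}$ to each of the $\nu(\qf)$ cosets of level $\qf$, we obtain
\[
\Rs=q^{-1/2}\Ms(\qf,\lf)+O\big(q^{\eps}(q/\ell)^{1/2}\big).
\]
The same argument applied to the last sum gives $\Rs=\ell^{-1/2}\widetilde\Ms(\lf,\qf)+O(q^\eps(\ell/q)^{1/2})$. Comparing the two proves the theorem. \qed

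\section{Proof of Theorem \ref{T2}}

This is the amplification of \cite{DFI}, in the form used in \cite{BK,Z2}. Call the given representation $\pi_0$. We use three known facts.
\begin{itemize}
\item If one of $\pi_{1,v},\pi_{2,v}$ is a principal series, $I_v$ is not identically zero \cite[Proposition 3.6.1]{MV}. So we can choose $\varphi_1,\varphi_2$, in terms of $\pi_1,\pi_2$ and $\pi_{0,\infty}$ only, with $f(\pi_{0,\infty})>0$.
\item For $v\mid\qf$ and $\eta_v$ the new vector, $I_v(\eta_v,\varphi_{1,v},x_v\varphi_{2,v})=(q_v+1)^{-1}$; see \cite{W} or \cite[\S4]{Z1}. So $\Lc(\pi_0,\qf)=1$.
\item $\Lambda(\pi_0,\Ad,1)\ll_{\pi_{0,\infty}}q^\eps$ \cite{Li}.
\end{itemize}
For bounded $q$ the result follows by positivity from Theorem \ref{T1} with $\lf=\Oc$. For large $q$ put $L=q^{(1-2\vartheta)/6}$ and
\[
\mathcal A(\pi)=\sum_{j=1}^2\Big(\sum_\rf\mathrm{sgn}(\lambda_{\pi_0}(\rf^j))\,\lambda_\pi(\rf^j)\Big)^2\geqslant0,
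\]
where $\rf\nmid\qf$ runs over the primes with $L<\Nm\rf\leqslant2L$. Since $\lambda_{\pi_0}(\rf)^2-\lambda_{\pi_0}(\rf^2)=1$, the prime ideal theorem gives $\mathcal A(\pi_0)\gg L^{2-\eps}$. By the Hecke relations, $\mathcal A(\pi)=\sum_\lf b_\lf\lambda_\pi(\lf)$ with $b_\Oc\ll L$. There are $O(L^2)$ other terms, and they satisfy $b_\lf\ll1$ and $L^2\leqslant\ell\leqslant16L^4$. By positivity and Theorem \ref{T1},
\[
L(\pi_0\otimes\pi_1\otimes\pi_2,\tfrac12)\ll\frac{q^\eps}{L^2}\sum_\lf b_\lf\Ms(\qf,\lf)\ll q^\eps\Big(\frac qL+q^{1/2+\vartheta}L^2\Big)\ll q^{1-\frac{1-2\vartheta}6+\eps}.
\]
This proves Theorem \ref{T2}. \qed

\end{document}
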